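\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\proof}{\noindent{\bf Proof\quad}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Caterpillars and the primitive Vassiliev invariants\\ of gl and so in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
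\noindent
Kneissler found that, up to degree twelve, the primitive Jacobi diagrams are generated over Vogel's algebra $\Lambda$ by caterpillar diagrams with even indices, and asked whether this persists. We prove that it does, in every degree, modulo the kernel of the $\gl_N$ weight system. The proof identifies the image of that weight system. We also show that the $\gl_N$ and $\so_N$ weight systems together satisfy only polynomially many relations beyond the evident ones. This determines the number of primitive invariants coming from marked surfaces up to a polynomial error, and shows that even caterpillars account for all but a fraction $e^{-c\sqrt m}$ of them in degree $m$. For the whole space of diagrams, Kneissler's questions remain open.
\end{abstract}

\section{Introduction}

\subsection{Primitive invariants and diagrams}

All vector spaces are over $\Q$. Let $\B^g_u$ be the span of the connected uni-trivalent diagrams with $g\ge1$ loops and $u\ge2$ legs, modulo the AS and IHX relations. Such a diagram has degree $m=g+u-1$. For $m\ge2$ the space
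$$\PP_m=\bigoplus_{g+u-1=m}\B^g_u$$
is dual to the space of primitive Vassiliev invariants of degree $m$ modulo those of lower degree \cite{BN}. We put $\PP=\bigoplus_m\PP_m$.

Kneissler \cite{Kn1} computed $\PP_m$ for $m\le12$. His lower bound is the rank of Bar-Natan's map to marked surfaces, which records the weight systems of $\gl_N$ and $\so_N$. These correspond to the HOMFLY and Kauffman polynomials of all cables. In his range the bound is sharp.

For large $m$ that rank has been estimated through gl alone. Chmutov and Duzhin \cite{CD} obtained a lower bound of the type $m^{\log m}$ from caterpillars, which they call baguettes. Using other diagrams, Dasbach \cite{Da} raised it to $e^{c\sqrt m}$ for every $c<\pi\sqrt{2/3}$, and showed that gl can give no better exponent. Kontsevich had a bound of the same form with a smaller constant (see \cite{Da}). The uncabled polynomials were treated by Lieberum \cite{Li}, and connected cables of the HOMFLY polynomial are studied in \cite{WC}.

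\subsection{The algebra $\Lambda$ and caterpillars}

Vogel's algebra $\Lambda$ acts on $\PP$ by insertion at a trivalent vertex. An element of degree $d$ adds $d$ loops. Let $R=\Q[t,s,r]$, with generators of degrees $1,2,3$, and put
$$\varpi=r+ts+2t^3,\qquad R_0=\Q[t]+\varpi R .$$
We use the following result of Vogel and Kneissler (\cite{Vo}, \cite{Kn2}; our normalization is that of \cite{KS}).

\begin{proposition}\label{vogel}
There is a graded algebra homomorphism $R_0\to\Lambda$ with the following property. An element of $R_0$ multiplies the weight systems of $\gl_N$ and $\so_N$ by its value at
$$t=\alpha+\beta+\gamma,\qquad s=\alpha\beta+\beta\gamma+\gamma\alpha,\qquad r=\alpha\beta\gamma,$$
where $(\alpha,\beta,\gamma)=(-2,2,N)$ for $\gl_N$ and $(-2,4,N-4)$ for $\so_N$.
\end{proposition}

The invariant forms are $\tr(ab)$ on $\gl_N$ and $\frac12\tr(ab)$ on $\so_N$. Signs are chosen so that the bubble is the Killing form. The values in question are
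\begin{equation}\label{chars}
\gl_N:\ (t,s,r)=(N,-4,-4N),\qquad \so_N:\ (t,s,r)=(N-2,\,2N-16,\,32-8N).
\end{equation}

\begin{definition}\rm
Divide a circle into a row of $k$ cells by $k-1$ parallel chords, and attach $n_i$ legs to one outer arc of the $i$-th cell. The result is the {\it caterpillar} $\omega_{n_1\ldots n_k}\in\B^k_{n_1+\cdots+n_k}$. It is called {\it even} if all $n_i$ are even.
\end{definition}

Kneissler observed that even caterpillars generate $\PP$ over $\Lambda$ up to degree twelve, and asked two questions \cite{Kn1}.
\begin{enumerate}
\item Do the even caterpillars generate the same $\Lambda$-module as all caterpillars?
\item Is this module all of $\PP$?
\end{enumerate}
A positive answer to the second would imply that rational Vassiliev invariants cannot detect the orientation of a knot. That problem is open; see \cite{MO} and \cite{Ku} for three and four loops.

\subsection{Surfaces and weight systems}\label{surfaces}

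Put the same element $h$ of the Lie algebra on all legs of a diagram $D$. For $\gl_N$ and $\so_N$ the resulting number is a polynomial in the power sums $p_j=\tr h^j$, where $p_0=N$. We denote these polynomials by $w_\gl(D)$ and $w_\so(D)$, and put
$$W=(w_\gl,w_\so).$$
Both vanish when $u$ is odd. {\it From now on $u$ is even.}

Let $E=\Q[p_0,p_1,\ldots]$. For polynomials in $b$ variables define a linear map to $E$ by
$$\langle y_1^{a_1}\cdots y_b^{a_b}\rangle=p_{a_1}\cdots p_{a_b}.$$
Thus $\langle\ \rangle$ sums each variable over the eigenvalues of $h$. It identifies the symmetric polynomials in $b$ variables with the span of the monomials of $E$ having $b$ factors; each $p_0$ counts as a factor. Let $\rho:E\to E$ be the ring homomorphism that kills the $p_j$ with $j$ odd and fixes the others.

\begin{definition}\rm
Let $U^b_u$ be the space of all $\langle\varphi\rangle$, where $\varphi$ is homogeneous of degree $u$ in $b$ variables and is invariant under their simultaneous translation. Let $V^b_u$ be the space of all $\rho\langle\varphi\rangle$, with no invariance required. Put
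$$\U^g_u=U^{g+1}_u\oplus U^{g-1}_u\oplus U^{g-3}_u\oplus\cdots\ \subset E .$$
\end{definition}

The dimension of $U^b_u$ is the number $a_b(u)$ of partitions of $u$ into parts from $\{2,\ldots,b\}$. The dimension of $V^b_u$ is the number $\pi_b(u/2)$ of partitions of $u/2$ into at most $b$ parts. Translation invariance means being killed by the derivation $p_j\mapsto jp_{j-1}$ of $E$. Hence
\begin{equation}\label{divide}
\U^{g}_u\cap NE=N\,\U^{g-1}_u .
\end{equation}

We recall Bar-Natan's expansion \cite{BN}, in the language of \cite{MO} and \cite{Ku}. For $g\ge2$ the space $\B^g_u$ is spanned by pairs $D=(G,f)$. Here $G$ is a connected cubic graph with $g$ loops, and $f\in S^uH^1(G;\Q)$ records the legs. A {\it thickening} $F$ of $G$ is a surface made from a disc for each vertex and a band, twisted or not, for each edge. If $F$ has $b$ boundary circles, capping them gives a closed surface of Euler genus $g+1-b$.

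Orient the boundary circles, coherently if $F$ is orientable, and let $\partial_1,\ldots,\partial_b\in H_1(G;\Q)$ be their classes. Put $f_F=f(y_1\partial_1+\cdots+y_b\partial_b)$. With signs $\epsilon(F)$ that do not depend on $f$,
\begin{equation}\label{ribbon}
w_\gl(D)=2\sum_{F\text{ orientable}}\epsilon(F)\langle f_F\rangle,\qquad
w_\so(D)=\sum_{F}\epsilon(F)\,\rho\langle f_F\rangle .
\end{equation}
For wheels the same formulas hold with an overall factor $\frac12$. An orientable $F$ has $\sum\partial_i=0$, and its Euler genus is even. Therefore $W(D)$ lies in the following space.

\begin{definition}\rm
Let $\A^g_u$ consist of the pairs $(\varphi,\psi)\in\U^g_u\oplus\bigoplus_{b=1}^{g+1}V^b_u$ whose components with $g+1$ factors satisfy $\psi^{\rm top}=\frac12\rho(\varphi^{\rm top})$.
\end{definition}

\section{Results}

\subsection{Caterpillars and gl}

\begin{theorem}\label{main}
For all $g$ and $u$, the space $w_\gl(\B^g_u)$ is spanned by the values of $w_\gl$ on $\Lambda$-multiples of even caterpillars. It equals $\U^g_u$ if $g=1$ or $g$ is even. If $g\ge3$ is odd, it is the hyperplane of $\U^g_u$ on which the substitution $p_j\mapsto y^j-z^j$ vanishes.
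\end{theorem}

So both of Kneissler's questions have a positive answer for $\PP/\ker w_\gl$. Counting dimensions gives the following.

\begin{corollary}
The rank of $w_\gl$ on $\B^g_u$ is $a_{g+1}(u)+a_{g-1}(u)+\cdots$, diminished by one if $g\ge3$ is odd.
\end{corollary}

The table compares the resulting ranks with Kneissler's values.

\begin{center}
\begin{tabular}{||c|c|c|c|c|c|c|c|c|c|c|c||}
\hline
$m$&2&3&4&5&6&7&8&9&10&11&12\\ \hline
$\dim w_\gl(\PP_m)$&1&1&2&3&5&8&11&16&22&30&40\\
$\dim\PP_m$&1&1&2&3&5&8&12&18&27&39&55\\ \hline
\end{tabular}
\end{center}

\subsection{The rank of gl and so together}

By its definition, $\A^g_u$ has dimension
$$A(g,u)=\sum_{j\ge0}a_{g+1-2j}(u)+\sum_{b=1}^{g}\pi_b(u/2).$$
The map $W$ is not onto this space. Isomorphisms of small Lie algebras, such as $\so_6\cong\mathrm{sl}_4$, give relations in every loop order. The next theorem says that such relations are few, uniformly in $g$ and $u$.

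\begin{theorem}\label{rank}
There are absolute constants $C$ and $g_0$ such that, for all $g\ge1$ and even $u\ge2$,
$$0\ \le\ A(g,u)-\dim W(\B^g_u)\ \le\ C\,g^2u^{g_0}.$$
In particular
$$\dim W(\PP_m)=\sum_{\substack{2\le u\le m\\ u\text{ even}}}A(m+1-u,\,u)-O(m^{g_0+3}).$$
\end{theorem}

The main term grows like $\exp((\pi\sqrt{2/3}+o(1))\sqrt m)$, and the formula is a lower bound for $\dim\PP_m$.

\begin{corollary}
For every $c<\pi(\sqrt2-1)/\sqrt3$ and all large $m$, the $\Lambda$-multiples of even caterpillars span a subspace of $W(\PP_m)$ of codimension at most $e^{-c\sqrt m}\dim W(\PP_m)$.
\end{corollary}
\proof
By Theorem \ref{main}, the codimension is at most the dimension of the space of elements of $W(\PP_m)$ with vanishing gl component. This is at most
$$\sum_{u\le m}\sum_{b\le m}\pi_b(u/2)\le\exp((\pi/\sqrt3+o(1))\sqrt m)$$
by the Hardy--Ramanujan formula. Compare with Dasbach's lower bound.
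\qed

\section{The principle behind the caterpillar computation}\label{principle}

A caterpillar can be evaluated one cell at a time. For an endomorphism $M$ of the Lie algebra, define another endomorphism $TM$ by
$$\big((TM)a,\,b\big)=\tr(M\circ\ad a\circ\ad b).$$
This is the bubble with $M$ inserted in one of its edges. Let $X=\ad h$. For a suitable choice of vertex orientations, the weight of $\omega_{n_1\ldots n_k}$ is
\begin{equation}\label{transfer}
\tr\Big(X^{n_k}\,T\big(X^{n_{k-1}}\,T(\cdots T(X^{n_1})\cdots)\big)\Big).
\end{equation}

Now take $\gl_N$, with matrix units $e_{ij}$ and $h=\mathrm{diag}(y_1,\ldots,y_N)$. For symmetric polynomials $f,c\in E[y,y']$ let $[f,c]$ be the endomorphism
$$e_{ij}\ \longmapsto\ f(y_i,y_j)\,e_{ij}+\delta_{ij}\sum_k c(y_k,y_i)\,e_{kk}.$$
Put $\bar f(y)=\sum_kf(y,y_k)\in E[y]$, and
$$(Df)(y,y')=\bar f(y)+\bar f(y'),\qquad (Hc)(y,y')=c(y,y)+c(y',y')-2c(y,y').$$

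\begin{lemma}\label{rules}
With $x=y-y'$ and $n>0$ even,
$$T[f,c]=[Df+Hc,\,-2f],\qquad X^n[f,c]=[x^nf,0],\qquad \tr[f,c]=\langle f\rangle+\langle c(y,y)\rangle .$$
\end{lemma}
\proof
The last two formulas are immediate. For the first, take $a=e_{ij}$ and $b=e_{kl}$, and use
$$\ad a\,\ad b\,(Z)=abZ+Zba-aZb-bZa.$$
In the trace against $[f,0]$, the first two terms contribute $\delta_{jk}\delta_{il}(\bar f(y_i)+\bar f(y_j))$. Each of the last two contributes $-\delta_{ij}\delta_{kl}f(y_i,y_k)$. In the trace against $[0,c]$, the four terms contribute $\delta_{jk}\delta_{il}$ times
$$c(y_i,y_i),\quad c(y_j,y_j),\quad -c(y_i,y_j),\quad -c(y_i,y_j)$$
respectively.
\qed

After $i$ applications of $T$ in (\ref{transfer}), the coefficients of $f$ have at most $i$ factors and those of $c$ have at most $i-1$. The terms of $f$ with exactly $i$ factors come from $D$ alone. Hence the component of $w_\gl(\omega_{n_1\ldots n_k})$ with $k+1$ factors is
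\begin{equation}\label{top}
\big\langle x^{n_k}D\,x^{n_{k-1}}D\cdots D\,x^{n_1}\big\rangle .
\end{equation}

The proof of Theorem \ref{main} has three steps. First, the expressions (\ref{top}) give every planar term. Second, $\Lambda$ supplies every multiple of $N$. Third, modulo $N$, two empty cells add a handle.

\section{Proof of Theorem \ref{main}}

Fix $u$ and omit it from the notation. Let $C^k\subset\U^k$ be the span of the values of $w_\gl$ on even caterpillars with $k$ cells. Let $K^g\subset\U^g$ be the span of its values on those $\Lambda$-multiples of even caterpillars that have $g$ loops. All these spaces are regarded as subspaces of $E$, so that $\U^{g}\subset\U^{g+2}$.

\subsection{Planar terms}

\begin{proposition}\label{planar}
The expressions {\rm(\ref{top})} with even $n_i$ and $\sum n_i=u$ span $U^{k+1}$. Consequently
$$\U^g=C^g+C^{g-2}+C^{g-4}+\cdots .$$
\end{proposition}
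\proof
Let $S_j$ be the space of translation invariant polynomials $\varphi(y;z_1,\ldots,z_j)$ that are symmetric in the $z_i$ and have only terms of even degree. Summing the $z_i$ over the eigenvalues identifies $S_j$ with a subspace of $E[y]$. For even $n$ define $L_n:S_j\to S_{j+1}$ as follows: $L_n\varphi$ is the symmetrization, in $z,z_1,\ldots,z_j$, of
$$(y-z)^n\big(\varphi(y;z_1,\ldots,z_j)+\varphi(z;z_1,\ldots,z_j)\big).$$
Then (\ref{top}) is $\langle L_{n_k}\cdots L_{n_2}(y-z_1)^{n_1}\rangle$. The even powers of $y-z_1$ span $S_1$, and $\langle\ \rangle$ maps the degree $u$ part of $S_k$ onto $U^{k+1}$. So it suffices to prove
$$S_{j+1}=\sum_{n\text{ even}}L_nS_j\qquad(j\ge1).$$

Let $\ell$ be a linear form on the part of $S_{j+1}$ of even degree $d$, and suppose that $\ell$ kills the right-hand side. Extend $\ell$ to non-symmetric polynomials by symmetrization. On the hyperplane $v+w+\sum v_i=0$ put
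$$P(v;w,v_1,\ldots,v_j)=\ell\Big(\big(vy+wz+\textstyle\sum_i v_iz_i\big)^d\Big).$$
This polynomial is symmetric in its last $j+1$ arguments. It determines $\ell$, because a symmetric power of a vector space is spanned by powers of vectors.

Fix $\mathbf v=(v_1,\ldots,v_j)$ and put $\sigma=-\sum v_i$. Apply $\ell\circ L_n$ to the symmetrization of $(\sigma y+\sum v_iz_i)^{d-n}$, multiply by $\binom dn a^n$, and sum over even $n$. The result is
$$P(\sigma+a;-a,\mathbf v)+P(a;\sigma-a,\mathbf v)+P(\sigma-a;a,\mathbf v)+P(-a;\sigma+a,\mathbf v)=0$$
for all $a$. In terms of the polynomial
$$\kappa(a)=P(\sigma-a;a,\mathbf v)+P(a;\sigma-a,\mathbf v)$$
this says $\kappa(-a)=-\kappa(a)$. By its definition, $\kappa(\sigma-a)=\kappa(a)$. Hence $\kappa(a+\sigma)=-\kappa(a)$, and comparing leading coefficients in $a$ gives $\kappa=0$.

Thus $P$ is antisymmetric in its first two arguments. Since $j\ge1$, it is also symmetric in the second and third. The product of these two transpositions has order three and acts on $P$ by $-1$. Therefore $P=0$ and $\ell=0$.

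The last assertion of the proposition follows by induction on $g$.
\qed

\subsection{Multiples of $N$}

\begin{lemma}\label{multiples}
$N\,\U^{g-1}\subset K^g$.
\end{lemma}
\proof
We claim that for each $j\ge0$ some $\lambda_j\in R_0$ of degree $2j+1$ acts on $w_\gl$ as multiplication by $N$. Take $\lambda_0=t$. By (\ref{chars}), the element $\varpi s^j$ acts as $2(-4)^j(N^3-4N)$, while $t^2\lambda_j$ acts as $N^3$. Both have degree $2j+3$, so a linear combination of them serves as $\lambda_{j+1}$.

It follows that $NC^{g-1-2j}\subset K^g$ for every $j$. Now apply Proposition \ref{planar}.
\qed

\subsection{Two empty cells}

\begin{lemma}\label{ladder}
For $k\ge2$ and even indices,
$$w_\gl(\omega_{n_1,0,0,n_2,\ldots,n_k})\equiv4\,w_\gl(\omega_{n_1,n_2,\ldots,n_k})\pmod N .$$
\end{lemma}
\proof
If $n_1=0$, both diagrams contain a bubble and both sides are multiples of $N$.

Otherwise put $f=x^{n_1}$, which vanishes on the diagonal. Then $Hf=-2f$. We also have $HDf=0$ and $D^2f=N\,Df+2\langle f\rangle$. Modulo $N$, Lemma \ref{rules} gives
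\begin{align*}
T[f,0]&=[Df,\,-2f],\\
T^2[f,0]&\equiv[2\langle f\rangle+4f,\,-2Df],\\
T^3[f,0]&\equiv[4Df,\,-4\langle f\rangle-8f]=4\,T[f,0]+[0,-4\langle f\rangle].
\end{align*}
The entry $-4\langle f\rangle$ does not depend on $y$ or $y'$. So the last summand is killed by $T$ and by $X^n$ for $n>0$, and its trace is a multiple of $N$. It contributes nothing to (\ref{transfer}) modulo $N$.
\qed

By (\ref{divide}), this lemma gives $C^k\subset C^{k+2}+N\U^{k+1}$ for $k\ge2$. Iterating and using Lemma \ref{multiples}, we get $C^{g-2j}\subset K^g$ whenever $g-2j\ge2$. Proposition \ref{planar} now yields
\begin{equation}\label{almost}
\U^g=K^g\quad(g\text{ even}),\qquad\quad \U^g=K^g+\Q\,w_\gl(\omega_u)\quad(g\text{ odd}).
\end{equation}
Since $K^g\subset w_\gl(\B^g_u)\subset\U^g$, this proves the theorem for even $g$ and for $g=1$.

\subsection{The remaining relation}

The relation in odd loop order is the known one coming from the Alexander polynomial (compare \cite{Va}). Formula (\ref{ribbon}) also holds for the Lie superalgebras $\gl(a|b)$, with supertraces. For $\gl(1|1)$ and $h=\mathrm{diag}(y|z)$ it amounts to the substitution $p_j\mapsto y^j-z^j$.

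Use the basis consisting of the identity $\mathbf1$, the element $Z=\mathrm{diag}(1|{-1})$ and the two odd matrix units. The invariant form pairs $Z$ with $\mathbf 1$ and satisfies $(Z,Z)=(\mathbf1,\mathbf1)=0$. The cubic form $([a,b],c)$ is nonzero on three basis vectors only if they are $Z$ and the two odd ones.

In a nonzero term of the weight, every trivalent vertex therefore has a half-edge labelled $Z$. This half-edge cannot lead to another trivalent vertex, because it would arrive there labelled $\mathbf1$. So it is a leg. A connected diagram has $u+2g-2$ trivalent vertices, so the substitution kills $w_\gl(\B^g_u)$ for $g\ge2$.

On the other hand, it sends $w_\gl(\omega_u)=\langle(y_1-y_2)^u\rangle$ to $-2(y-z)^u\ne0$. For odd $g\ge3$, its kernel is thus a hyperplane of $\U^g$ containing $w_\gl(\B^g_u)$, and hence containing $K^g$. By (\ref{almost}) the three spaces coincide.
\qed

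\section{Proof of Theorem \ref{rank}}

Fix $u$. Let $\A=\bigoplus_{g\ge1}\A^g_u$ be the external direct sum, graded by $g$. Let $\mathcal M=\bigoplus_gW(\B^g_u)\subset\A$.

The values (\ref{chars}) make $\A$ a graded $R$-module. Indeed, an element of $R$ of degree $d$ gives two polynomials in $N$ of degree at most $d$. They have the same coefficient of $N^d$, and the first has the parity of $d$. By Proposition \ref{vogel}, $\mathcal M$ is an $R_0$-submodule.

Let $R_+=(t,s,r)$ and $I=(t,r)=(t,\varpi)$. We shall show that in high loop order $\A$ is generated by elements of $\mathcal M$ from only three surfaces. We then deal with the generator $s$, which does not belong to $R_0$.

\subsection{Reduction to Euler genus at most two}

The space $\A^g_u$ is spanned by the following elements, where $c$ plays the role of the Euler genus:
\begin{align*}
\{\varphi\}_0&=(\varphi,\tfrac12\rho\varphi),&&\varphi\in U_u^{g+1},\\
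\{\varphi\}_c&=(\varphi,0),&&\varphi\in U_u^{g+1-c},\quad c=2,4,6,\ldots,\\
[\psi]_c&=(0,\psi),&&\psi\in V_u^{g+1-c},\quad c=1,2,3,\ldots
\end{align*}
Let $\A_{\ge c}$ be the span of those with subscript at least $c$.

\begin{lemma}\label{genus}
We have $\A_{\ge3}\subset R_+\A$, and $\{\varphi\}_2\equiv-\frac32[\rho\varphi]_2$ modulo $R_+\A$.
\end{lemma}
\proof
By (\ref{chars}), for $c\ge1$,
$$t[\psi]_c=[N\psi]_c-2[\psi]_{c+1},\qquad s[\psi]_c=2[N\psi]_{c+1}-16[\psi]_{c+2}.$$
Hence $s[\psi]_c-2t[\psi]_{c+1}=-12[\psi]_{c+2}$. Also $s\{\varphi\}_c=-4\{\varphi\}_{c+2}$ for $c\ge2$. This proves the first assertion. The second follows from
$$s\{\varphi\}_0-t[\rho\varphi]_1=-4\{\varphi\}_2-6[\rho\varphi]_2 .$$
\qed

\subsection{Multiplication by $s$}

Let $D^\circ$ be a connected diagram with $u$ legs, four further open ends, and at least one trivalent vertex. Regard two of the ends as inputs and two as outputs. For a diagram $Y$ with two inputs and two outputs, let $D^\circ(Y)$ be the connected diagram obtained by gluing.

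Let $S$ be the symmetrizer on two strands, and let $K$ be a cap followed by a cup. Let $\Psi$ be a rung between the two strands, with its sign chosen so that $\Psi K=2tK$ in a simple Lie algebra. Define
$$\D=\operatorname{span}\{\,W(D^\circ(\Psi^nS))\ :\ D^\circ\text{ as above},\ n\ge1\,\}\ \subset\mathcal M .$$

\begin{lemma}\label{sigma}
$s\D\subset\D+I\A$.
\end{lemma}
\proof
Let $L$ be $\mathrm{sl}_N$ or $\so_N$, with $N$ large. We use Vogel's description \cite{Vo} of the symmetric square. The module $S^2L$ is the sum of the trivial representation and three others. On these $\Psi$ acts by $2t$, $\alpha$, $\beta$ and $\gamma$ respectively. Moreover
$$(2t-\alpha)(2t-\beta)(2t-\gamma)=-r\dim L .$$
The projection onto the trivial summand is $K/\dim L$. Hence
$$(\Psi^3-t\Psi^2+s\Psi-r)\,S=-rK .$$

This identity may also be used for $\gl_N$ inside $D^\circ$. The reason is that each open end of $D^\circ$ comes from a trivalent vertex, so it takes values in $\mathrm{sl}_N$. Multiplying by $\Psi^{n-1}$ and gluing, we get
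\begin{align*}
s\,W(D^\circ(\Psi^nS))={}&-W(D^\circ(\Psi^{n+2}S))+t\,W(D^\circ(\Psi^{n+1}S))\\
&+r\,W(D^\circ(\Psi^{n-1}S))-r(2t)^{n-1}W(D^\circ(K)).
\end{align*}
All diagrams on the right are connected and have $u$ legs, so their weights belong to $\A$. The first term lies in $\D$ and the others lie in $I\A$.
\qed

\begin{lemma}\label{three}
If $G$ is a simple $3$-connected cubic graph, then $W(G,f)\in\D$ for every $f$.
\end{lemma}
\proof
Choose an edge $e$. The other edges span $H^1(G;\Q)$, so we may assume that $e$ carries no legs. Remove $e$ together with its two endpoints. By $3$-connectedness, what remains is a connected diagram $D^\circ$.

Let $Y_1,Y_2,Y_3$ be the three trees with four ends, signed so that the IHX relation reads $Y_1+Y_2+Y_3=0$. Let $Y_1$ be the one that gives back $(G,f)$. Each difference $Y_i-Y_j$ equals $\pm2\Psi S$ for a suitable choice of inputs and outputs. Finally, $3Y_1=(Y_1-Y_2)+(Y_1-Y_3)$.
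\qed

\subsection{Graphs with a unique best thickening}

Dasbach \cite{Da} used Whitney's uniqueness theorem for $3$-connected planar graphs to isolate a single thickening. We do the same on the projective plane and the Klein bottle.

The {\it face-width} of an embedded graph is the least number of points in which a non-contractible closed curve meets it. We use the following theorem (\cite{RV}, \cite{Mo}, \cite{ST}). There is a constant $w_0$ with this property: if a simple $3$-connected graph is embedded with face-width at least $w_0$ in a closed surface of Euler genus $1$ or $2$, then every inequivalent embedding of it has larger Euler genus.

\begin{proposition}\label{generate}
There is an absolute constant $g_0$ such that $\A^g_u\subset\D+R_+\A$ for all $g>g_0$.
\end{proposition}
\proof
Take simplicial triangulations of the sphere, the projective plane and the Klein bottle. Choose the last two so fine that every non-contractible edge loop has length at least $w_0$. The dual graphs are simple, cubic and $3$-connected, and the last two have face-width at least $w_0$.

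Subdividing a triangle into three preserves these properties and adds one loop to the dual graph. So there is a $g_0$ such that, for each $g>g_0$, we have three graphs $G_0,G_1,G_2$ with $g$ loops, one on each surface. The graph $G_c$ has exactly one thickening $F_c$ of Euler genus $c$, and all its other thickenings have larger Euler genus.

The boundary classes of $F_0$ satisfy only the relation $\sum\partial_i=0$. So as $f$ varies, $f_{F_0}$ is an arbitrary translation invariant polynomial of degree $u$. The boundary classes of $F_1$ are linearly independent over $\Q$, and so are those of $F_2$, because the capped surfaces are non-orientable. So $f_{F_1}$ and $f_{F_2}$ are arbitrary polynomials of degree $u$.

By (\ref{ribbon}) and Lemma \ref{three}, the space $\D$ therefore meets each of the cosets
$$\{\varphi\}_0+\A_{\ge1},\qquad[\psi]_1+\A_{\ge2},\qquad[\psi]_2+\A_{\ge3}$$
in loop order $g$.

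Given an element of $\A^g_u$, subtract elements of $\D$ of the first two kinds to move it into $\A_{\ge2}$. By Lemma \ref{genus} it is then congruent modulo $R_+\A$ to some $[\psi]_2$. After subtracting an element of the third kind it lies in $\A_{\ge3}+R_+\A=R_+\A$.
\qed

\subsection{The count}

Let $\mathcal L$ be the $R$-submodule of $\A$ generated by the spaces $\A^g_u$ with $g\le g_0$.

The space $\D+I\A+\mathcal L$ is stable under $s$, by Lemma \ref{sigma}. Since $R_+\A=s\A+I\A$, Proposition \ref{generate} and induction on $g$ give
$$\A=\D+I\A+\mathcal L\subset\mathcal M+t\A+\varpi\A+\mathcal L .$$
Both $t$ and $\varpi$ preserve $\mathcal M+\mathcal L$. A second induction on $g$ therefore gives
$$\A=\mathcal M+\mathcal L .$$

The part of $R$ of degree $d$ has dimension at most $(d+1)^2$. Also $\dim\A^{k}_u\le2(k+1)(u+1)^{k}$. So the part of $\mathcal L$ in loop order $g$ has dimension at most $Cg^2u^{g_0}$, with $C$ independent of $g$ and $u$. This proves the first assertion of Theorem \ref{rank}. The second follows by summing over $u$.
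\qed

\section{Remarks on what is not proved}

The graphs in Proposition \ref{generate} are not caterpillars. We have not shown that caterpillars generate the image of $w_\so$, and we have not determined the error term in Theorem \ref{rank}. The constant $g_0$ obtained from the face-width theorem is surely far from optimal.

Both theorems concern the quotient of $\PP$ seen by the classical Lie algebras, and $W$ is known to have a kernel \cite{Vo}. They give no upper bound for $\dim\PP_m$, and they do not decide whether Vassiliev invariants detect orientation. What Theorem \ref{main} does show is that a negative answer to either of Kneissler's questions would have to be witnessed by an element of $\ker w_\gl$, which no cabling of the HOMFLY polynomial detects.

\end{document}
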